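\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\den}{den}
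\DeclareMathOperator{\ord}{ord}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title[Modular symbols with an arbitrary large denominator]{Modular symbols with an arbitrary large denominator generate the $\ell$-adic homology of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be one of the modular curves $X_1(N)$, $X(N)$ and let $\ell$ be a prime. We prove that, for every sufficiently large integer $q$, the closed paths joining reduced fractions of denominator $q$ generate $H_1(X,\Z_\ell)$ as a $\Z_\ell$-module. There is no average over $q$, no condition on the factorization of $q$ and no condition on $\ell$. The proof lets $q$ vary in the profinite integers and compares two highly congruent values, using a three-term reciprocity law, the large sieve, a Hecke relation and a variant of Ihara's lemma. As applications, we obtain a weak form of the residual equidistribution conjecture of Mazur and Rubin for all large denominators, and a non-vanishing theorem modulo $\ell$ for twisted $L$-values for all large moduli prime to the level.
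\end{abstract}

\maketitle

\section{Introduction}

The central values of a weight $2$ cusp form twisted by the Dirichlet characters modulo $q$ are linear combinations of its modular symbols at the fractions $a/q$. Questions on the non-vanishing of these values modulo a prime therefore lead to questions on the generation of the homology of a modular curve. This approach goes back to Stevens (\cite{Stevens}) and Ash--Stevens (\cite{AS}), who let the denominator run through an infinite set. One denominator is expected to be enough. Indeed, Mazur and Rubin conjectured that the modular symbols of an elliptic curve at the reduced fractions $a/q$ become equidistributed modulo a good, ordinary, non-Eisenstein prime as $q\to\infty$ (see \cite[Conjecture B]{LS}).

The main result of this paper settles the underlying generation problem, with $\ell$-adic coefficients, for all large denominators.

\subsection{Generation by a single denominator}

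\subsubsection{The groups $C_X(q)$}

Let $N\geq1$ and let $X$ be either $X_1(N)$ or $X(N)$, viewed as a compact Riemann surface. For $\alpha,\beta\in\PP^1(\Q)$, write $\{\alpha,\beta\}$ for the class of the geodesic from $\alpha$ to $\beta$ in the homology of $X$ relative to the cusps. It lies in $H_1(X,\Z)$ when $\alpha$ and $\beta$ define the same cusp. For an integer $q\geq1$, consider the subgroup
\[ C_X(q):=\bigl\langle\{a/q,a'/q\}\ :\ \text{$(aa',q)=1$, and $a/q$, $a'/q$ define the same cusp of $X$}\bigr\rangle \]
of $H_1(X,\Z)$. Only reduced fractions are allowed, so $C_X(q)$ has no evident relation with $C_X(q')$ when $q'$ divides $q$.

\subsubsection{Generation by a single denominator: statement}

\begin{ThmA}
Let $\ell$ be a prime number. There is a constant $q_0(N,\ell)$ such that
\[ C_X(q)\otimes\Z_\ell=H_1(X,\Z_\ell) \]
for every integer $q\geq q_0(N,\ell)$.
\end{ThmA}

The generation is over $\Z_\ell$, not merely over a Hecke algebra. The prime $\ell$ may be $2$, may be Eisenstein and may divide $Nq$. The integer $q$ may have factors in common with $N$, and it may be a factorial or the product of all primes up to some bound. On the other hand, our constant $q_0(N,\ell)$ is ineffective, and we do not prove that it is independent of $\ell$.

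\subsubsection{Generation by a single denominator: strategy of proof}

Suppose that a non-zero homomorphism $\xi:H_1(X,\Z)\to\F_\ell$ kills $C_X(q)$ for infinitely many $q$. We reach a contradiction as follows.
\begin{enumerate}
\item We break a geodesic of determinant $q$ into two geodesics of determinants $b$ and $c$. This gives identities for $\xi$ that involve $q$ only modulo $bc$. They make sense for $q\in\hat\Z$, and they hold at a limit point $u$ of our integers.
\item We take $q$ close to $u$ and look at the first prime $r$, in a suitable Chebotarev set, at which $q$ and $u$ are not congruent modulo $r^3$. We compare the identities for $q$ and for $u$ when $b$, $c$ are built from $r$ and smaller primes. This shows that a symbol attached to $\xi$ is invariant, on many fractions with smooth denominator, under a translation of $r$-power order.
\item The large sieve shows that these fractions detect all the homology of a curve whose level is polynomial in $r$.
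\item A variant of Ihara's lemma rules out the resulting invariance.
\end{enumerate}
Highly composite denominators cause two difficulties. There may be no small integers prime to $q$, so we have to allow $b$ and $c$ to share factors with $q$. Moreover, $r$ may divide exactly one of $q$ and $u$, and then the two sets of identities have no useful term in common. We connect them through the Hecke operator $T_r$, and this is the reason for the Chebotarev condition.

\subsection{Consequences of Theorem A}

\subsubsection{Modular symbols of elliptic curves}

Let $E$ be an elliptic curve over $\Q$ of conductor dividing $N$, with newform $f_E$. The real and imaginary parts of $2\pi i\int f_E(z)\,dz$ give, after rescaling, two surjections $\xi_E^\pm:H_1(X_1(N),\Z)\to\Z$.

\begin{ThmB}
Let $p$ be an odd prime and let $E_1,\dots,E_d$ be elliptic curves over $\Q$ of conductors dividing $N$. Assume that for all $i\neq j$ there is a prime $n\nmid N$ with $a_n(E_i)\not\equiv a_n(E_j)\pmod p$. For every sufficiently large integer $q$ and all $e\geq1$, the map
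\[ \bigl(\xi_{E_1}^+,\xi_{E_1}^-,\dots,\xi_{E_d}^+,\xi_{E_d}^-\bigr):C_{X_1(N)}(q)\longrightarrow(\Z/p^e\Z)^{2d} \]
is surjective.
\end{ThmB}

Thus the $2d$ modular symbols satisfy no affine relation modulo $p$ on the reduced fractions of denominator $q$. This is a necessary condition for the joint form of the Mazur--Rubin conjecture. We do not prove the equidistribution itself.

\subsubsection{Twisted $L$-values}

Let $f$ be a newform of weight $2$ on $\Gamma_1(N)$ and let $\fl$ be a prime of $\bar\Q$ above $\ell$. By the work of Manin and Shimura, there are periods $\Omega^\pm$ for which the numbers
\[ m^\pm(x):=\frac{2\pi i}{\Omega^\pm}\Bigl(\int_x^{i\infty}f(z)\,dz\pm\int_{-x}^{i\infty}f(z)\,dz\Bigr),\qquad x\in\Q, \]
are algebraic. We scale them so that the minimum of $\ord_\fl\bigl(m^\pm(x)-m^\pm(x')\bigr)$, over all $x,x'$ defining the same cusp of $X_1(N)$, is $0$. For a character $\chi$ modulo $q$ with $\chi(-1)=\pm1$, set
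\[ \Lambda(f,\chi):=\sum_{a\in(\Z/q\Z)^\times}\bar\chi(a)\,m^\pm(a/q). \]
When $\chi$ is primitive, this is the algebraic part of $L(f,\chi,1)$.

\begin{ThmC}
For every sufficiently large $q$ prime to $N$, there are non-trivial characters $\chi$ modulo $q$, of both parities, such that $\ord_\fl\Lambda(f,\chi)\leq\ord_\fl\varphi(q)$.
\end{ThmC}

\subsection{Relation to the existing literature}

Generation by modular symbols whose denominators are powers of a fixed prime was studied by Kim--Sun (\cite{KS}) and, with $\Z_\ell$-coefficients, in the recent preprint \cite{Cusp}. These works also consider joint generation statements with a view to cyclotomic towers, which Theorem A does not address. Kwon (\cite{Kwon}) treats related questions over imaginary quadratic fields. We know of no result in the literature that gives generation for all large denominators.

The residual equidistribution conjecture was proved on average over $q$ by Lee--Sun (\cite{LS}), and jointly for several forms by Constantinescu--Nordentoft (\cite{CN}). The latter paper also treats individual denominators in some Eisenstein cases. Lee and Sun deduce that there are $\gg M$ characters of modulus at most $M$ satisfying the inequality of Theorem C, when $\ell\nmid2N$ and the residual representation is irreducible (\cite[Theorem D]{LS}). Theorem C finds such characters for each large modulus prime to $N$. Central limit theorems for a single denominator are proved in \cite{CLT}. They concern the real values of modular symbols rather than their residues.

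Several of our tools are classical. Step (1) is modelled on Rademacher's three-term relation for Dedekind sums (\cite{Rad}). The treatment of exceptional characters in Lemma \ref{sieve-lemma} is Linnik's use of the large sieve. The amalgam argument in Proposition \ref{ihara-prop} is that of Ihara and Ribet (\cite{Ihara}, \cite{Ribet}), and invariance statements of a similar kind appear in the work of Calegari--Dimitrov--Tang (\cite{CDT}).

\subsection{Notation and conventions}

We write $\varphi$ for Euler's function and $\den(x)$ for the order of $x\in\Q/\Z$. For $v\in\hat\Z$ and an integer $n\geq1$, the element $v/n\in\Q/\Z$ is defined by reducing $v$ modulo $n$. If $n$ is prime to $\den(x)$, then $n^{-1}x$ is the unique element of order $\den(x)$ whose $n$-th multiple is $x$. For $t\in\Q$ we put $\tau_t:=\smallmat1t01$. The prime $\ell$ is fixed throughout.

The curves $X_1(N)$ and $X(N)$ have genus $0$ for $N\leq4$, so we assume that $N\geq5$.

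\section{Modular symbols and a variant of Ihara's lemma}

\subsection{Review of modular symbols}

Set $\Gamma:=\Gamma_1(N)$ and $H:=H_1(X_1(N),\Z)$, and let $\tilde H\supset H$ be the homology relative to the cusps. The quotient $\tilde H/H$ is the free abelian group of degree $0$ divisors on the cusps. For $\gamma\in\Gamma$ we have
\[ \{\alpha,\beta\}+\{\beta,\beta'\}=\{\alpha,\beta'\},\qquad\{\gamma\alpha,\gamma\beta\}=\{\alpha,\beta\}. \]
The map $\gamma\mapsto\{\alpha,\gamma\alpha\}$ is independent of $\alpha$. It identifies $H$ with the quotient of $\Gamma^{\mathrm{ab}}$ by the classes of unipotent elements (\cite{Manin}). Two reduced fractions $a/c$ and $a'/c'$ are $\Gamma$-equivalent if
\begin{equation}\label{cusp-eq}
(a',c')\equiv(a+jc,c)\pmod N\quad\text{for some $j\in\Z$}
\end{equation}
(\cite[Proposition 3.8.3]{DS}).

\subsubsection{Parabolic characters}

A \emph{parabolic character} of a subgroup of $\SL_2(\Z)$ is a homomorphism to $\F_\ell$ that kills all unipotent elements. The parabolic characters of $\Gamma$ are the homomorphisms $\xi:H\to\F_\ell$. Given such a $\xi$, we choose an extension to $\tilde H$ and set
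\[ F(x):=\xi\bigl(\{\infty,x\}\bigr),\qquad x\in\PP^1(\Q). \]
Then $F(\gamma x)=F(x)+\xi(\gamma)$ for $\gamma\in\Gamma$. In particular, $F$ induces a function on $\Q/\Z$.

For $g\in\GL_2^+(\Q)$, put $\xi^g(\gamma):=\xi(g\gamma g^{-1})$. This is a parabolic character of a congruence subgroup, and for $\gamma$ in that subgroup
\begin{equation}\label{cocycle-eq}
F(g\gamma x)=F(gx)+\xi^g(\gamma).
\end{equation}
Two characters of congruence subgroups have the same \emph{germ} if they agree on some congruence subgroup. The above formula defines a right action of $\GL_2^+(\Q)$ on germs.

\begin{lemma}\label{wohlfahrt-lemma}
Let $r\nmid N$ be a prime and let $G$ be one of $\Gamma$, $\Gamma(N)$, $\Gamma\cap\Gamma(r)$. A congruence subgroup $K\subset G$ that contains all unipotent elements of $G$ is equal to $G$.
\end{lemma}

\begin{proof}
Let $n$ be $N$, $N$, $Nr$ in the three cases. By the theorem of Fricke and Wohlfahrt (\cite{Wohl}), a congruence subgroup containing $-1$ and all $\SL_2(\Z)$-conjugates of $\tau_n$ contains $\Gamma(n)$. Hence $\Gamma(n)\subset\pm K$. Since $-1\notin\Gamma$, we get $\Gamma(n)\subset K$. Finally, $G$ is generated by $\Gamma(n)$ and a power of $\tau_1$.
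\end{proof}

\subsubsection{Hecke operators}

\begin{lemma}\label{hecke-lemma}
Let $N_0$ be a multiple of $N$. There is a set $\cA$ of primes $r\equiv1\pmod{\ell N_0}$, of positive natural density, such that for $r\in\cA$ and $x\in\Q/\Z$ the quantity
\[ F(rx)+\sum_{y\in\Q/\Z,\ ry=x}F(y)-2F(x) \]
depends only on $r$ and on the cusp of $X_1(N)$ defined by $x$.
\end{lemma}

\begin{proof}
Let $\cA$ be the set of primes that split completely in the field generated by $J_1(N)[\ell]$ and the $\ell N_0$-th roots of unity. It has positive density by Chebotarev's theorem. For $r\in\cA$, the operator $\langle r\rangle$ is trivial, and the Eichler--Shimura relation shows that $T_r$ acts as $1+r=2$ on $J_1(N)[\ell]\simeq H/\ell H$. Therefore $\xi\circ(T_r-2)$ factors through $\tilde H/H$. The displayed quantity is its value at $\{\infty,x\}$.
\end{proof}

\subsection{A variant of Ihara's lemma}

\begin{proposition}\label{ihara-prop}
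Let $r\geq5$ be a prime not dividing $N\ell$ and let $\xi$ be a parabolic character of $\Gamma$. If the germ of $\xi$ is fixed by $\tau_{1/r}$, then $\xi=0$.
\end{proposition}

\begin{proof}
Put $\mu:=\smallmat r001$ and $\xi^*:=\xi^{\mu^{-1}}$, which is defined on $\mu\Gamma\mu^{-1}$. Set
\[ \Gamma':=\Gamma\cap\mu\Gamma\mu^{-1}=\bigl\{\smallmat abcd\in\Gamma:r\mid b\bigr\},\qquad\Delta:=\Gamma\cap\Gamma(r). \]
Then $\Gamma/\Delta=\SL_2(\F_r)$, and $\Gamma'/\Delta$ is the lower triangular subgroup.

\emph{Step 1: extension to $\Gamma$.} Since $\mu^{-1}\tau_1=\tau_{1/r}\,\mu^{-1}$, the germ of $\xi^*$ is fixed by $\tau_1$. So $(\xi^*)^{\tau_1}-\xi^*$ is a parabolic character of $\Delta$ that kills a congruence subgroup, and it is zero by Lemma \ref{wohlfahrt-lemma}. Thus $\xi^*|_\Delta$ is invariant under conjugation by $\tau_1$ and by $\Gamma'$, which together generate $\Gamma$. For $r\geq5$, the group $\SL_2(\F_r)$ is perfect with trivial Schur multiplier, so $H^2(\SL_2(\F_r),\F_\ell)=0$. By inflation--restriction, $\xi^*|_\Delta$ extends to a homomorphism $\xi':\Gamma\to\F_\ell$. As $r\neq\ell$, there is a homomorphism $\kappa:\F_r^\times\to\F_\ell$ such that
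\begin{equation}\label{kappa-eq}
\xi^*(\gamma)-\xi'(\gamma)=\kappa(a)\quad\text{for all }\gamma=\smallmat abcd\in\Gamma'.
\end{equation}
Every unipotent element of $\Gamma$ is $\Gamma$-conjugate to an element of $\Gamma'$, for which $a\equiv1\pmod r$. Hence $\xi'$ is parabolic.

\emph{Step 2: $\kappa=0$.} The characters $\xi$ and $\xi'$ define \'etale $\F_\ell$-torsors over $X_1(N)_{\bar\Q}$. Since $r\nmid N\ell$, they extend to \'etale torsors over the smooth proper model of $X_1(N)$ over the valuation ring $\mathcal O$ of a finite extension of $\Q_r^{\mathrm{unr}}$ (\cite[Exp.~X, Cor.~3.9]{SGA1}). Let $\mathcal U$ be the smooth $\mathcal O$-scheme classifying triples $(E,P,C)$, where $P$ is a point of order $N$ and $C\subset E$ is an \'etale subgroup of order $r$. Its generic fibre is the open modular curve of level $\Gamma'$.

The left side of \eqref{kappa-eq} corresponds to the difference of the pullbacks of our two torsors by the maps $(E,P,C)\mapsto E/C$ and $(E,P,C)\mapsto E$, with their level $N$ structures. The right side corresponds, up to sign, to the pushout by $\kappa$ of the $\F_r^\times$-torsor of generators of $C$. After enlarging $\mathcal O$, these two $\F_\ell$-torsors are isomorphic on the generic fibre of $\mathcal U$. As $\mathcal U$ is normal, they are isomorphic on $\mathcal U$.

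The map $(E,P,C)\mapsto E/C$ identifies the special fibre of $\mathcal U$ with the ordinary locus of $Y_1(N)_{\bar\F_r}$. There the first torsor is unramified at the supersingular points, because it is a difference of pullbacks from the complete curve. The torsor of generators of $C$ is the Igusa covering, which is totally ramified at these points (\cite[\S12.6]{KM}). Hence $\kappa=0$.

\emph{Step 3: conclusion.} The group $\bigl\{\smallmat abcd\in\SL_2(\Z[1/r]):(c,d)\equiv(0,1)\bmod N\bigr\}$ is the amalgam of $\Gamma$ and $\mu\Gamma\mu^{-1}$ along $\Gamma'$ (\cite[II, \S1.4]{Trees}). By Step 2, the characters $\xi'$ and $\xi^*$ glue to a homomorphism from this group to $\F_\ell$. Every finite index subgroup of $\SL_2(\Z[1/r])$ is a congruence subgroup (\cite{Mennicke}). So $\xi$ kills a congruence subgroup of $\Gamma$, and $\xi=0$ by Lemma \ref{wohlfahrt-lemma}.
\end{proof}

\section{Fractions with smooth denominators}

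In this section $r$ is a large number. A set of primes is called \emph{$r$-ample} if all its elements are less than $r$ and it has at least $r/(\log r)^2$ elements.

\subsection{Products of primes in residue classes}

\begin{lemma}\label{sieve-lemma}
Let $n\geq1$, put $k(n):=48n^2+1$ and let $r$ be large in terms of $n$. Let $\cP$ be $r$-ample and let $L\leq r^n$ be a positive integer with no prime factor in $\cP$. There exist a unit $\delta$ modulo $L$ and a set $\cE$ of at most $r^{1/2}$ primes with the following property. If $1\leq t\leq r^n$ is prime to $L$ and has no prime factor in $\cP\cup\cE$, then every unit class modulo $t$ contains a product of $k(n)$ distinct primes of $\cP$ that is congruent to $\delta$ modulo $L$.
\end{lemma}

\begin{proof}
Put $k:=k(n)$ and $\eta:=1/(24n)$. Choose disjoint subsets $\cP_1,\dots,\cP_k$ of $\cP$ of the same size $P\geq r/(\log r)^3$, and set $S_i(\chi):=\sum_{p\in\cP_i}\chi(p)$. The large sieve inequality (\cite[Theorem 7.13]{IK}) gives
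\[ \sum_{\substack{\chi\text{ primitive}\\ \text{conductor}\,\leq Q}}\Bigl|\sum_{m\leq M}\alpha_m\chi(m)\Bigr|^2\leq(Q^2+M)\sum_{m\leq M}|\alpha_m|^2. \]
We apply it to $S_i(\chi)^{4n}$, with $Q=r^{2n}$ and $M=r^{4n}$. Here $\sum|\alpha_m|^2\leq(4n)!\,P^{4n}$. Call a primitive character of conductor at most $r^{2n}$ \emph{exceptional} if $|S_i(\chi)|>Pr^{-\eta}$ for some $i$. The number of exceptional characters is at most
\[ 2k\,(4n)!\,(r/P)^{4n}r^{8n\eta}\ll_n r^{1/3}(\log r)^{12n}. \]
Let $\cE$ be the set of primes dividing their conductors. Each conductor has $O_n(\log r)$ prime factors, so $|\cE|\leq r^{1/2}$ for large $r$.

Choose $\delta$ so that the number $P_\delta$ of tuples in $\cP_1\times\dots\times\cP_k$ with product congruent to $\delta$ modulo $L$ is at least $P^k/L$. Let $t$ be as in the statement and let $a$ be a unit modulo $Lt$ with $a\equiv\delta\pmod L$. The number of tuples with product congruent to $a$ modulo $Lt$ is
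\[ \frac1{\varphi(Lt)}\sum_{\chi\bmod Lt}\bar\chi(a)\,S_1(\chi)\cdots S_k(\chi). \]
The characters with trivial component modulo $t$ contribute $P_\delta/\varphi(t)\geq P^kr^{-2n}$. Any other $\chi$ agrees on $\cP$ with a primitive character whose conductor is at most $r^{2n}$ and has a prime factor dividing $t$. That character is not exceptional. So the remaining terms contribute at most $P^kr^{-k\eta}<P^kr^{-2n}$ in absolute value, and the count is positive.
\end{proof}

\subsection{A vanishing criterion}

Set $k_0:=k(50)$.

\begin{proposition}\label{smooth-prop}
Let $r$ be large, let $\cP$ be $r$-ample and let $1<L\leq r^9$ have no prime factor in $\cP$. There is a unit $\delta$ modulo $L$ such that the set
\[ \cS:=\bigl\{s:\text{$s$ is a product of $k_0$ distinct primes of $\cP$},\ s\equiv\delta\bmod L\bigr\} \]
has the following property. Let $\theta$ be a parabolic character of $\Gamma_1(L)$ and let $\psi:\PP^1(\Q)\to\F_\ell$ satisfy $\psi(\gamma y)=\psi(y)+\theta(\gamma)$ for all $\gamma\in\Gamma_1(L)$. If $\psi$ is constant on the set of reduced fractions with denominator in $\cS$, then $\theta=0$.
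\end{proposition}

\begin{proof}
Take $\delta\in[1,L]$ and $\cE$ from Lemma \ref{sieve-lemma} with $n=50$, and let $\psi_0$ be the constant value of $\psi$. We claim that $\psi(a/d)=\psi_0$ whenever $(a,d)=1$, $d\equiv\delta\pmod L$ and $|d|\leq r^{46}$.

There are at most $r$ primes that divide $L$ or lie in $\cP\cup\cE$. By Iwaniec's bound for Jacobsthal's function (\cite{Iwaniec}), if one residue class is removed modulo each of at most $r$ primes, then the gaps between the remaining integers are $O\bigl((r\log r)^2\bigr)$. Apply this to the variable $j$ in $t=a+jd$, noting that no prime factor of $d$ divides $t$. We find $t\equiv a\pmod d$ with $1\leq t\leq r^{50}$, prime to $L$ and with no prime factor in $\cP\cup\cE$. By Lemma \ref{sieve-lemma}, there is $s\in\cS$ with $s\equiv d\pmod{Lt}$. A power of $\tau_1$ takes $a/d$ to $t/d$, and a power of $\smallmat10L1$ takes $t/d$ to $t/s$. Both are unipotent elements of $\Gamma_1(L)$, so the claim follows.

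The cosets of $\Gamma_1(L)$ in $\SL_2(\Z)$ are determined by bottom rows modulo $L$. Such a row lifts to a coprime pair $(c,d)$ with $1\leq c\leq L$ and $1\leq d\leq cL$. So the cosets have representatives with entries $O(L^2)$, and by Schreier's lemma $\Gamma_1(L)$ is generated by matrices $\gamma$ with entries $O(L^4)$. For such a $\gamma$, the claim applies both to $1/\delta$ and to $\gamma(1/\delta)$. Hence $\theta(\gamma)=0$.
\end{proof}

\section{Edges of profinite determinant}

Fix a parabolic character $\xi$ of $\Gamma$ and the associated function $F$.

\subsection{Edges and flatness}

\begin{definition}
Let $v\in\hat\Z$. A \emph{$v$-edge} is a pair $(x,x')\in(\Q/\Z)^2$ such that, with $c=\den(x)$ and $b=\den(x')$,
\begin{enumerate}
\item $N\mid c$ and the numerator of $x$ is congruent to $1$ modulo $N$;
\item $x-x'=v/(bc)$.
\end{enumerate}
Its \emph{label} is $F(x')-F(x)$, and its \emph{end} is the cusp of $X_1(N)$ defined by $x'$. We say that $v$ is \emph{flat} if any two $v$-edges with the same end have the same label.
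\end{definition}

\begin{lemma}\label{flat-lemma}
The set of flat elements is closed in $\hat\Z$. It contains every integer $q\geq1$ such that $\xi$ kills $C_{X_1(N)}(q)$.
\end{lemma}

\begin{proof}
A $v$-edge is also a $v'$-edge for every $v'\equiv v\pmod{bc}$. So the set of non-flat elements is open.

Let $(x,x')$ be a $q$-edge. Lift $x$ to a reduced fraction $x_1/c$, and lift $x'$ to $x_1/c-q/(bc)=x_2/b$. Then $(x_2,b)=1$ and $x_1b-x_2c=q$. By (1), there is $\gamma\in\Gamma$ with first column $(x_1,c)$. The vector $\gamma^{-1}(x_2,b)$ is primitive with second coordinate $q$, say $(a,q)$. The label of the edge is therefore
\[ \xi\bigl(\{x_1/c,x_2/b\}\bigr)=\xi\bigl(\{\infty,a/q\}\bigr), \]
and its end is the cusp of $a/q$. So the labels of two $q$-edges with the same end differ by a value of $\xi$ on $C_{X_1(N)}(q)$.
\end{proof}

\begin{lemma}\label{base-lemma}
For every $u\in\hat\Z$ there exists a $u$-edge.
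\end{lemma}

\begin{proof}
For $p\mid N$, put $n_p:=\ord_p(N)$ and let $u_p\in\Z_p$ be the component of $u$. Let $b_N$ and $c_N$ be the positive integers, with all prime factors dividing $N$, such that
\[ \bigl(\ord_p(b_N),\ord_p(c_N)\bigr)=\begin{cases}\bigl(\ord_p(u_p),\ \ord_p(u_p)+n_p\bigr)&\text{if $u_p\neq0$},\\ (n_p,n_p)&\text{if $u_p=0$}.\end{cases} \]
Choose a prime $p_0\nmid2N$ with $p_0\equiv u_p/b_N\pmod{p^{n_p}}$ for all $p\mid N$ such that $u_p\neq0$. Put $b:=p_0b_N$. Put $c:=c_N$ if $p_0\nmid u$, and $c:=p_0c_N$ if $p_0\mid u$.

By the Chinese remainder theorem, it is enough to solve $x_1b-x_2c=u_p$ in $\Z_p$ for each $p\mid bc$, subject to the following conditions: $x_1$ is a unit if $p\mid c$, $x_2$ is a unit if $p\mid b$, and $x_1\equiv1\pmod{p^{n_p}}$ if $p\mid N$.
\begin{itemize}
\item If $p\mid N$ and $u_p\neq0$, take $x_2=1$ and $x_1=(u_p+c)/b$.
\item If $p\mid N$ and $u_p=0$, take $x_1=1$ and $x_2=b/c$.
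\item If $p=p_0\nmid u$, take $x_1=0$ and $x_2=-u_p/c$.
\item If $p=p_0\mid u$, use that $u_p/p$ is a sum of two units, because $p$ is odd.\qedhere
\end{itemize}
\end{proof}

\subsection{Relations attached to a flat element}\label{relations-subsec}

Fix $u\in\hat\Z$ and a $u$-edge $(x_0,x_0')$, with label $C$. Put $N_0:=\den(x_0)\den(x_0')$ and let $\cA$ be the set of primes given by Lemma \ref{hecke-lemma}. Let $W\subset\Q/\Z$ be the subgroup of elements whose order has all its prime factors in $\cA$. For $z\in W$, define
\[ A(z):=F\bigl(x_0+N_0^{-1}z\bigr),\qquad B(z):=F\bigl(x_0'+N_0^{-1}z\bigr). \]

\begin{proposition}\label{relations-prop}
\leavevmode
\begin{enumerate}
\item Let $v\equiv u\pmod{N_0}$ be flat. If $z,z'\in W$ satisfy $z-z'=v\big/\bigl(\den(z)\den(z')\bigr)$, then $B(z')-A(z)=C$.
\item Let $r\in\cA$. The function $z\mapsto A(rz)+\sum_{ry=z}A(y)-2A(z)$ is constant on $W$. The same holds for $B$.
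\end{enumerate}
\end{proposition}

\begin{proof}
The order $m$ of an element of $W$ is congruent to $1$ modulo $N_0$. If $a/c$ is $x_0$ or $x_0'$, then adding an element of order $m$ gives a reduced fraction $(am+jc)/(cm)$. By \eqref{cusp-eq}, this does not change the cusp. In the case of $x_0$, it also preserves condition (1) in the definition of an edge.

Now let $m=\den(z)$ and $m'=\den(z')$. Since $mm'\equiv1$ and $v\equiv u$ modulo $N_0$, we have
\[ \frac v{N_0mm'}=\frac u{N_0}+N_0^{-1}\frac v{mm'}=\bigl(x_0+N_0^{-1}z\bigr)-\bigl(x_0'+N_0^{-1}z'\bigr). \]
Thus $\bigl(x_0+N_0^{-1}z,\,x_0'+N_0^{-1}z'\bigr)$ is a $v$-edge. It has the same end as the $v$-edge $(x_0,x_0')$, which proves (1). Part (2) follows from Lemma \ref{hecke-lemma}, because $rx_0=x_0$, $rx_0'=x_0'$ and the cusps involved do not depend on $z$.
\end{proof}

\section{Proof of Theorem A}

We begin with $X=X_1(N)$. Suppose that the theorem fails. By Nakayama's lemma and the finiteness of $H/\ell H$, there is a non-zero $\xi:H\to\F_\ell$ that kills $C_X(q_i)$ for infinitely many distinct integers $q_i$. Passing to a subsequence, we may assume that the $q_i$ converge to some $u\in\hat\Z$. By Lemma \ref{flat-lemma}, $u$ and all the $q_i$ are flat. Choose a $u$-edge by Lemma \ref{base-lemma}, and use the notation of \S\ref{relations-subsec}.

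\subsection{The first discrepancy}

Since $\cA$ is infinite, at most one integer is congruent to $u$ modulo $p^3$ for every $p\in\cA$. For the other $q_i$, let $r_i$ be the least $p\in\cA$ such that $q_i\not\equiv u\pmod{p^3}$. Then $r_i\to\infty$. Fix a large $i$ and write $q=q_i$, $r=r_i$. We have
\begin{equation}\label{agreement-eq}
q\equiv u\bmod N_0,\qquad q\equiv u\bmod p^3\ \text{ for all $p\in\cA$ with $p<r$},\qquad q\not\equiv u\bmod r^3,
\end{equation}
and $r$ is as large as we wish in terms of $N_0$ and $\cA$. In particular,
\[ L:=(N_0r^4)^2\leq r^9. \]

\subsection{The components away from $r$}

\begin{lemma}\label{outer-lemma}
There exist a set $\cS$ as in Proposition \ref{smooth-prop}, formed from primes of $\cA$ less than $r$, and a unit $\epsilon$ modulo $r^4$, with the following property. For every $y\in\Q/\Z$ of order $s\in\cS$ there is $y'\in W$, of order $s'$ prime to $r$, such that
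\[ ss'\equiv\epsilon\pmod{r^4},\qquad y-y'=\frac u{ss'}=\frac q{ss'}. \]
\end{lemma}

\begin{proof}
There are $\gg r/\log r$ primes $p\in\cA$ below $r$. Sort them into three classes, according as $p\nmid u$, $p\,\|\,u$ or $p^2\mid u$. One class $\cP$ has at least $3r/(\log r)^2$ elements. In each case below, $ss'$ is a product of primes of $\cP$ with exponents at most $3$. So $u/(ss')=q/(ss')$ by \eqref{agreement-eq}.

Suppose that $p^2\mid u$ for $p\in\cP$. Apply Proposition \ref{smooth-prop} to $\cP$, obtaining $\delta$ and $\cS$. Since $u/s^2=0$, we can take $y'=y$, $s'=s$ and $\epsilon=\delta^2$.

Suppose that $p\,\|\,u$ for $p\in\cP$. Choose $\delta$ and $\cS$ in the same way. The element $u/s^3$ has order $s^2$, hence so does $y':=y-u/s^3$. We take $s'=s^2$ and $\epsilon=\delta^3$.

Finally, suppose that $p\nmid u$ for $p\in\cP$. Split $\cP$ into two halves $\cP'$ and $\cP''$. Apply Lemma \ref{sieve-lemma} to $\cP''$ with $n=k_0$, obtaining a class $\delta'$ and a set $\cE$. Then apply Proposition \ref{smooth-prop} to the $r$-ample set $\cP'\smallsetminus\cE$, obtaining $\delta$ and $\cS$. Let $y=a/s$ have order $s\in\cS$. We have $s\leq r^{k_0}$, and $s$ is prime to $L$ and has no prime factor in $\cP''\cup\cE$. So there is a product $s'$ of distinct primes of $\cP''$ with $s'\equiv\delta'\pmod L$ and $as'\equiv u\pmod s$. Then $y':=y-u/(ss')$ has order $s'$, and we take $\epsilon=\delta\delta'$.
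\end{proof}

\subsection{The component at $r$}

\begin{proposition}\label{shift-prop}
There exist $t_1,t_2\in(N_0r^4)^{-1}\Z$ with $t_1-t_2\in\Z[1/r]\smallsetminus\Z$, and a function $G$ equal to one of
\[ G(x)=F(x),\qquad G(x)=F(x)-2F(rx)+F(r^2x), \]
such that $G(y+t_1)-G(y+t_2)$ is constant on the set of all $y$ with $\den(y)\in\cS$.
\end{proposition}

\begin{proof}
Let $w_1,w_2$ be integers congruent to $q\epsilon^{-1}$ and $u\epsilon^{-1}$ modulo $r^4$, in some order. By \eqref{agreement-eq}, $w_1\not\equiv w_2\pmod{r^3}$. Take $y$ and $y'$ as in Lemma \ref{outer-lemma}. For $0\leq k\leq4$ and $\zeta\in\Z$, put
\[ A_k(\zeta):=A\bigl(r^{-k}y+\zeta/r^k\bigr),\qquad B_k(\zeta):=B\bigl(r^{-k}y'+\zeta/r^k\bigr). \]
Say that $(k,\zeta)$ is \emph{good} for $w$ if $\den(\zeta/r^k)\cdot\den\bigl((\zeta+w)/r^k\bigr)=r^k$. For $v\in\{q,u\}$, there is an equality
\[ \frac v{ss'r^k}=r^{-k}(y-y')+\frac{v\epsilon^{-1}}{r^k} \]
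in $\Q/\Z$. So part (1) of Proposition \ref{relations-prop} gives
\begin{equation}\label{good-eq}
B_k(\zeta)=A_k(\zeta+w_i)+C\quad\text{if $(k,\zeta)$ is good for $w_i$}.
\end{equation}

\emph{Case 1: $r$ divides both of $w_1,w_2$ or neither.} We choose $(k,\zeta)$ good for both, with $w_1\not\equiv w_2\pmod{r^k}$.
\begin{itemize}
\item If $r\nmid w_1w_2$, take $(3,0)$.
\item If $r\mid w_1,w_2$ and $w_1\not\equiv w_2\pmod{r^2}$, take $(2,jr)$ with $j\not\equiv0,-w_1/r,-w_2/r\pmod r$.
\item If $r\,\|\,w_1,w_2$ and $w_1\equiv w_2\pmod{r^2}$, take $(3,r^2)$.
\item If $r^2\mid w_1,w_2$, take $(4,jr^2)$ with $j\not\equiv0,-w_1/r^2,-w_2/r^2\pmod r$.
\end{itemize}
Then \eqref{good-eq} gives $A_k(\zeta+w_1)=A_k(\zeta+w_2)$. Put $G:=F$ and $\zeta_i:=\zeta+w_i$.

\emph{Case 2: $r\nmid w_1$ and $r\mid w_2$.} Every pair $(k,0)$ is good for $w_1$, so
\begin{equation}\label{unit-eq}
B_k(0)=A_k(w_1)+C\qquad(0\leq k\leq4).
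\end{equation}
Put $h:=1$ if $r^2\mid w_2$, and $h:=2$ if $r\,\|\,w_2$. The pairs $(h+1,jr^h)$ with $1\leq j\leq r-1$ are good for $w_2$. Summing \eqref{good-eq} over them, we get
\begin{equation}\label{sum-eq}
\sum_{j=1}^{r-1}B_{h+1}(jr^h)=\sum_{j=1}^{r-1}A_{h+1}(w_2+jr^h)+(r-1)C.
\end{equation}
By part (2) of Proposition \ref{relations-prop}, for every $\zeta$ we have
\[ \sum_{j=1}^{r-1}A_{h+1}(\zeta+jr^h)=-\bigl(A_{h+1}-2A_h+A_{h-1}\bigr)(\zeta)+\text{constant}, \]
where the constant does not depend on $y$, and likewise for $B$. Substitute these into \eqref{sum-eq} and eliminate $B$ by \eqref{unit-eq}. It follows that
\[ \bigl(A_{h+1}-2A_h+A_{h-1}\bigr)(w_1)-\bigl(A_{h+1}-2A_h+A_{h-1}\bigr)(w_2) \]
does not depend on $y$. Put $G(x):=F(x)-2F(rx)+F(r^2x)$, $k:=h+1$ and $\zeta_i:=w_i$.

In both cases, $k$, $\zeta_1$ and $\zeta_2$ are independent of $y$, and $\zeta_1\not\equiv\zeta_2\pmod{r^k}$. Let $t_i\in\Q$ be a lift of $x_0+N_0^{-1}(\zeta_i/r^k)$. Since $rx_0=x_0$, we have shown that
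\[ G\bigl((N_0r^k)^{-1}y+t_1\bigr)-G\bigl((N_0r^k)^{-1}y+t_2\bigr) \]
is independent of $y$. Multiplication by $(N_0r^k)^{-1}$ permutes the elements of each order $s\in\cS$, so the proposition follows.
\end{proof}

\subsection{Conclusion}

\subsubsection{The curve $X_1(N)$}

Put $\mu:=\smallmat r001$. Let $\Xi$ be $\xi$ or $\xi-2\xi^\mu+\xi^{\mu^2}$, according to the form of $G$ in Proposition \ref{shift-prop}. The identity
\[ \tau_t\begin{pmatrix}a&b\\c&d\end{pmatrix}\tau_{-t}=\begin{pmatrix}a+tc&b+t(d-a)-t^2c\\c&d-tc\end{pmatrix} \]
shows that $\mu^j\tau_{t_i}$ conjugates $\Gamma_1(L)$ into $\Gamma$ for $j=0,1,2$. Hence $\theta:=\Xi^{\tau_{t_1}}-\Xi^{\tau_{t_2}}$ is a parabolic character of $\Gamma_1(L)$. By \eqref{cocycle-eq}, the function $\psi(y):=G(y+t_1)-G(y+t_2)$ satisfies $\psi(\gamma y)=\psi(y)+\theta(\gamma)$. Propositions \ref{shift-prop} and \ref{smooth-prop} now give $\theta=0$.

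So the germ of $\Xi$ is fixed by $\tau_{t_1-t_2}$. It is also fixed by $\tau_1$. The subgroup of $\Q$ generated by $1$ and $t_1-t_2$ contains $1/r$, so the germ of $\Xi$ is fixed by $\tau_{1/r}$. For $j\geq1$ we have $\mu^j\tau_{1/r}\mu^{-j}\in\Gamma$, so the germs of $\xi^\mu$ and $\xi^{\mu^2}$ are fixed by $\tau_{1/r}$ as well. Therefore $\tau_{1/r}$ fixes the germ of $\xi$. By Proposition \ref{ihara-prop}, $\xi=0$, which is a contradiction.

\subsubsection{The curve $X(N)$}

The matrix $\smallmat N001$ conjugates $\Gamma_1(N^2)$ onto a congruence subgroup of $\Gamma(N)$. By Lemma \ref{wohlfahrt-lemma}, this subgroup and the unipotent elements generate $\Gamma(N)$. So the map $X_1(N^2)\to X(N)$ induced by $z\mapsto Nz$ is surjective on integral first homology. It sends a reduced fraction $a/(Nq)$ to the reduced fraction $a/q$, hence it maps $C_{X_1(N^2)}(Nq)$ into $C_{X(N)}(q)$. The theorem for $X(N)$ thus follows from the theorem for $X_1(N^2)$.\hfill\qedsymbol

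\begin{remark}
The statement has to be modified for $X_0(N)$. If $(q,N)=1$, then all the reduced fractions $a/q$ are $\Gamma_1(N)$-equivalent by \eqref{cusp-eq}. The corresponding closed paths therefore lie in the image of $H_1(X_1(N),\Z)$ in $H_1(X_0(N),\Z)$, which has index $5$ when $N=11$. For large $q$, Theorem A shows that they generate this image over $\Z_\ell$.
\end{remark}

\section{Applications}

\subsection{Proof of Theorem B}

Let $\iota$ be the involution of $H$ given by $\{\alpha,\beta\}\mapsto\{-\alpha,-\beta\}$. We have $\xi^\pm_{E_i}\circ\iota=\pm\xi_{E_i}^\pm$, and $\xi^\pm_{E_i}\circ T_n=a_n(E_i)\,\xi^\pm_{E_i}$ for all primes $n\nmid N$. The reductions of the $\xi_{E_i}^\pm$ modulo $p$ are non-zero. By our assumptions, they have pairwise distinct systems of eigenvalues, so they are linearly independent. Hence the map $H\otimes\Z_p\to\Z_p^{2d}$ that they define is surjective. Now apply Theorem A with $\ell=p$.\hfill\qedsymbol

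\subsection{Proof of Theorem C}

Fix a sign. By our choice of periods, the map $\{x,x'\}\mapsto m^\pm(x)-m^\pm(x')$ reduces modulo $\fl$ to a non-zero homomorphism $H\to\bar\F_\ell$. By Theorem A, it is non-zero on $C_{X_1(N)}(q)$ for all large $q$. If $(q,N)=1$, then this group is generated by the classes $\{1/q,a/q\}$. So $m^\pm(a/q)-m^\pm(1/q)$ is an $\fl$-adic unit for some $a$ prime to $q$. Since $m^\pm(-x)=\pm m^\pm(x)$, Fourier inversion on $(\Z/q\Z)^\times$ gives
\[ \varphi(q)\bigl(m^\pm(a/q)-m^\pm(1/q)\bigr)=\sum_{\substack{\chi\neq1\\ \chi(-1)=\pm1}}\bigl(\chi(a)-1\bigr)\Lambda(f,\chi). \]
Therefore $\ord_\fl\Lambda(f,\chi)\leq\ord_\fl\varphi(q)$ for at least one $\chi$ in this sum.\hfill\qedsymbol

\end{document}
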